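\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=.2ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{D}}
\newcommand{\AFL}{\mathcal{F}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\co}{\mathrm{co}\text{-}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\hgt}[1]{\lVert #1\rVert}

\title{Full Trios, Complements, and Decidable Equivalence}
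\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate which languages can be built from a single non-regular language
by finite-state transducers and Boolean operations.
Zetzsche, Kuske and Lohrey proved that every non-regular language yields all
recursively enumerable languages in this way.
Their construction alternates between the two kinds of operations,
and leaves open whether one round of Boolean operations is enough.

We show that it is not.
We construct a non-regular one-letter language $L$ such that emptiness is
decidable for all Boolean combinations of transducts of $L$.
The number of rounds needed in general is exactly two.
Moreover, inclusion and equivalence are decidable in the full AFL generated by~$L$.
So the regular languages are not the only family that is effectively closed under
rational transductions and has a decidable equivalence problem.
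The proof combines a stagewise construction with a pumping theorem for
automata with integer weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two things are commonly asked of a family of languages:
it should be closed under the natural operations,
and its basic problems should be decidable.
Among the operations, a central place belongs to the \emph{rational transductions},
the transformations carried out by nondeterministic finite-state transducers.
Families closed under them are called \emph{full trios}, or \emph{rational cones}.
A full trio that is also closed under union, concatenation and star is a
\emph{full AFL}~\cite{gg69,berstel}.
Among the problems, a central place belongs to \emph{equivalence}:
do two given descriptions define the same language?

Beyond the regular languages, the two demands pull in opposite directions:
\begin{center}
\begin{tabular}{lccc}
  & closed under & closed under & decidable \\
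  & transductions & complement & equivalence \\ \hline
  regular & yes & yes & yes \\
  context-free & yes & no & no \\
  deterministic context-free & no & yes & yes~\cite{senizergues} \\
  the family constructed here & yes & no & yes
\end{tabular}
\end{center}
One reason is that transducers bring undecidability with them.
Their own equivalence problem is undecidable,
even when the input alphabet has only one letter~\cite{ibarra}.

Zetzsche, Kuske and Lohrey~\cite{lz,zkl} found a general form of this conflict.
Starting from \emph{any} non-regular language, transductions and Boolean operations
generate the family $\RE$ of recursively enumerable languages,
and indeed the whole arithmetical hierarchy.
To see where the undecidability enters, we count the rounds of Boolean operations.
Writing $\Tr$ for the closure under transductions and $\Bo$ for the Boolean closure,
we obtain a hierarchy
\[
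  \Tr(L) \;\subseteq\; \Tr\Bo\Tr(L) \;\subseteq\; \Tr\Bo\Tr\Bo\Tr(L) \;\subseteq\; \cdots
\]
Two rounds always reach $\RE$ (see Section~\ref{sec:two}).
Zero rounds do not, as any context-free $L$ shows.
The remaining case is closely tied to equivalence,
because comparing two transducts of $L$ takes one round:
\begin{itemize}
  \item[\textbf{Q1}] Does $\Tr\Bo\Tr(L)$ contain $\RE$ for every non-regular language $L$?
  \item[\textbf{Q2}] Is equivalence in $\Tr(L)$ undecidable for every non-regular language $L$?
\end{itemize}
Here a member of $\Tr(L)$ is always given by a transducer.

An older line of work concerns the least intersection-closed full AFL
$\AFL_\cap(a^K)$ containing a one-letter language $a^K = \{a^n \mid n \in K\}$,
where $K = \{n_0 < n_1 < \cdots\}$ is infinite.
Ginsburg and Goldstine~\cite{gg73} proved that this family contains $\RE$
if $\liminf n_{i+1}/n_i > 1$, and that it does not if $K$ has density~$1$.
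Kortelainen~\cite{kortelainen} showed that it equals $\RE$
if $K$ is the set of $k$-th powers, for any $k \ge 2$.
These results suggest that sparse sets might always be universal:
\begin{itemize}
  \item[\textbf{Q3}] Does $\AFL_\cap(a^K)$ contain $\RE$ whenever the gaps $n_{i+1}-n_i$ tend to infinity?
\end{itemize}
We know of no earlier answer to any of the three questions.

\paragraph*{Our contribution.}
We answer all three negatively, with a single example.
We construct an infinite decidable set $K$ whose gaps tend to infinity,
and take $L = a^* \setminus a^K$.
Emptiness is decidable in $\Tr\Bo\Tr(L)$,
and inclusion is decidable in the whole full AFL generated by $L$
(see Theorem~\ref{thm:main}).
Thus the number of rounds needed to reach $\RE$ from an arbitrary non-regular language is exactly two.

The example is sharp in a second respect.
If the complement of a non-regular one-letter language is supplied from the start,
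then one round does suffice (see Proposition~\ref{prop:unary}).
We do not settle this variant for larger alphabets.

The main tool is Theorem~\ref{thm:bounded}.
It concerns inputs on which all accepting runs of a weighted automaton
have the same weight modulo a large number.
Such an input can be pumped so that every weight either is a small weight that was already present,
or is as large as we please.

\paragraph*{Further related work.}
The operation $\sharp$ of Section~\ref{sec:tables}, and the rank that it decreases,
are adapted from the work of Leung~\cite{leung} and Simon~\cite{simon}
on the limitedness of distance automata.
Their weights are non-negative; ours can cancel, which is why a congruence hypothesis is needed.
The idea of pumping a loop in order to drive two runs apart is used by
Filiot, Jecker, L\"oding and Winter~\cite{fjlw} for finite-valued transducers.
In our setting the number of values is unbounded.

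The set $K$ is built by the finite extension method of Kleene and Post~\cite{kp},
which is applied to finite-state transducers in~\cite{ekks}.
Sets that converge modulo every number, as $K$ does, are familiar from
decidable extensions of monadic second-order logic~\cite{er}.
Thinniyam and Zetzsche~\cite{tz} use full trios generated by tailor-made
one-letter languages to separate intersection emptiness from regular separability.

\section{Preliminaries}\label{sec:prelims}

We write $\nat = \{0,1,2,\ldots\}$, and $\varepsilon$ for the empty word.
A \emph{transducer} $\tau$ is a nondeterministic finite automaton
in which every edge reads one input letter, writes one output letter, or does neither.
For a language $X$, the \emph{transduct} $\tau(X)$ is the set of outputs
of accepting paths whose input lies in $X$.
The relations defined by transducers are effectively closed under
union, composition and inverse, and they effectively preserve regularity.
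They include morphisms, inverse morphisms and intersections with regular languages.
See~\cite{berstel} for these facts.

For a family $\Fam$ of languages, let $\Tr(\Fam)$ consist of the transducts of its members,
$\Bo(\Fam)$ of their Boolean combinations, and $\co\Fam$ of their complements.

\begin{definition}
For a non-empty language $L$ we define
\[
  \Cl_0(L) = \Tr(L) \qquad\text{and}\qquad \Cl_{r+1}(L) = \Tr(\Bo(\Cl_r(L)))\,.
\]
We write $\AFL(L)$ for the least full AFL containing $L$,
and $\AFL_\cap(L)$ for the least one that is also closed under intersection.
\end{definition}

Each $\Cl_r(L)$ is a full trio closed under union.
For $r = 0$, take the union of two transducers.
For the next level, note that $\Bo(\Cl_r(L))$ contains the regular languages
and is closed under inverse morphisms.
So with $X_1$ and $X_2$ it contains $\#_1X_1 \cup \#_2X_2$, for new letters $\#_1,\#_2$.

A member of $\Cl_1(L)$ is given by a Boolean expression and finitely many transducers.
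The family $\AFL(L)$ is, effectively, the closure of $\Tr(L)$ under
union, concatenation and star~\cite{gg69,berstel}.
Its members are given by regular expressions whose atoms are transducers.

We use one further classical result.

\begin{theorem}[\cite{hh}]\label{thm:hh}
$\AFL_\cap(\{a^nb^n \mid n \in \nat\}) = \RE$. \qed
\end{theorem}

\section{Two Rounds Always Suffice}\label{sec:two}

We begin with the upper bound, which also shows what our example has to avoid.

\begin{lemma}\label{lem:co}
Let $\Fam$ be a full trio closed under union.
Then $\Tr(\co\Fam)$ is a full AFL closed under intersection.
\end{lemma}

\begin{proof}
The family $\co\Fam$ contains the regular languages and
is closed under intersection and inverse morphisms.
If $X \subseteq \Sigma^*$ lies in $\co\Fam$, then so does $(X\#)^*$,
since its complement is the union of a regular language and a transduct of $\Sigma^* \setminus X$.

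Let $X_1,X_2 \in \co\Fam$ have disjoint alphabets.
The shuffle $W$ of $(X_1\#_1)^*$ and $(X_2\#_2)^*$ is an intersection of
two inverse morphic images, so $W \in \co\Fam$.
For transducers $\tau_1,\tau_2$, the languages
\[
  \tau_1(X_1) \cup \tau_2(X_2), \qquad \tau_1(X_1)\,\tau_2(X_2), \qquad
  \tau_1(X_1)^*, \qquad \tau_1(X_1) \cap \tau_2(X_2)
\]
are transducts of $W$.
For the last one, run $\tau_1$ and $\tau_2$ on interleaved inputs and synchronise their outputs.
\end{proof}

Suppose that $\Tr(\co\Tr(L))$ contains $\RE$.
Then it contains an undecidable language $\rho(\Sigma^* \setminus \tau(L))$.
A word $z$ lies outside this language if and only if
$\tau(L) \cup (\Sigma^* \setminus \rho^{-1}(z)) = \Sigma^*$.
Hence in this case even universality is undecidable in $\Tr(L)$.

\begin{example}\label{ex:natural}
Let $L = a^* \setminus a^K$.
By Lemma~\ref{lem:co},
\begin{equation}\label{eq:sandwich}
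  \AFL_\cap(a^K) \;\subseteq\; \Tr(\co\Tr(L)) \;\subseteq\; \Cl_1(L)\,.
\end{equation}
By~\cite{gg73,kortelainen}, equivalence in $\Tr(L)$ is therefore undecidable
if $K$ is the set of factorials, of powers of two, of squares or of cubes.
\end{example}

The next proposition is in essence due to Zetzsche, Kuske and Lohrey~\cite{zkl},
who introduced the idea of storing numbers in Myhill--Nerode classes.
We give a short proof because we need the exact number of rounds.

\begin{proposition}\label{prop:two}
For every non-regular language $L$ we have $\RE \subseteq \Cl_2(L)$.
\end{proposition}

\begin{proof}
Say that $w$ \emph{separates} $u$ and $v$ if exactly one of $uw$ and $vw$ lies in $L$.
The language $Z = \{u\#v\#w \mid w \text{ separates } u \text{ and } v\}$ lies in $\Bo(\Cl_0(L))$.
Let $X$ consist of the words $u\#v\#w_1\#w_2$ in which both $w_1$ and $w_2$
are shortest words separating $u$ and $v$.
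A word of this shape fails to be in $X$ if some $w_i$ does not separate,
or if a word shorter than some $w_i$ does.
These two conditions define transducts of the complement of $Z$ and of $Z$, respectively.
Thus $X \in \co\Cl_1(L)$.

The lengths of shortest separating words are unbounded, since $L$ is not regular.
If $\sigma w$ is a shortest separating word for $u,v$, with $\sigma$ a letter,
then $w$ is one for $u\sigma,v\sigma$.
So every length occurs, and $\{a^nb^n \mid n \in \nat\}$ is a transduct of $X$.
By Lemma~\ref{lem:co} and Theorem~\ref{thm:hh},
$\RE \subseteq \Tr(\co\Cl_1(L)) \subseteq \Cl_2(L)$.
\end{proof}

Over one letter, a round can be saved if the complement is given as well.

\begin{proposition}\label{prop:unary}
Let $L \subseteq a^*$ be non-regular and let $L' = L\,1 \cup (a^* \setminus L)\,0$.
Then $\RE \subseteq \Tr(\co\Tr(L'))$.
\end{proposition}

\begin{proof}
Write $L' = \{a^m\chi(m) \mid m \in \nat\}$.
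Let $X$ consist of the words $a^p\#a^q\#w_1\#w_2$ in which each of $w_1,w_2$
is a bit string $\beta_0\cdots\beta_n$ with
\[
  \chi(p+k) = \beta_k \;\;(k \le n), \qquad
  \chi(q+k) = \beta_k \;\;(k < n), \qquad
  \chi(q+n) = 1-\beta_n\,.
\]
On input $a^m\chi(m)$, a transducer can write all words of this shape
that violate one of the requirements on $\chi(m)$.
So $X \in \co\Tr(L')$.
The requirements say that $a^n$ is the shortest word separating $a^p$ and $a^q$.
Hence $|w_1| = |w_2|$, and we conclude as in Proposition~\ref{prop:two}.
\end{proof}

\section{Weighted Tables}\label{sec:tables}

We record the effect of a word on an automaton with integer weights in a `table'.
In this section we describe which entries of a table can be made to disappear by pumping.
Fix a finite non-empty set $V$ of states, and let $v = |V|$.

\begin{definition}
A \emph{table} is a finite set $S \subseteq V \times \zz \times V$.
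The middle component of a triple is its \emph{weight}.
We define
\begin{itemize}
  \item the \emph{product} $ST = \{(p,d+d',r) \mid (p,d,q) \in S,\ (q,d',r) \in T \text{ for some } q\}$,
  \item the \emph{height} $\hgt{S}$, the largest absolute value of a weight in $S$, with $\hgt{\varnothing} = 0$, and
  \item the \emph{support} of $S$, the relation $\{(p,q) \mid (p,d,q) \in S \text{ for some } d\}$.
\end{itemize}
\end{definition}

The product is associative and monotone with respect to inclusion,
and $\hgt{ST} \le \hgt{S} + \hgt{T}$.
The support of a product is the composition of the supports.

Let $e$ be an \emph{idempotent} relation on $V$, that is, $ee = e$.
A state $r$ is \emph{recurrent} if $(r,r) \in e$.
Two recurrent states are in the same \emph{class} if they are related in both directions.
The \emph{rank} of $e$ is the number of classes.
From $e = e^{v+2}$ and the pigeonhole principle we get:
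\begin{equation}\label{eq:recurrent}
  \text{if } (p,q) \in e, \text{ then } (p,r),(r,q) \in e \text{ for some recurrent } r.
\end{equation}
In particular, only the empty relation has rank $0$.
The following fact is standard; compare~\cite{leung,simon}.

\begin{lemma}\label{lem:rank}
Let $e,e'$ be idempotent relations with $e = \alpha e' \beta$ for some relations $\alpha,\beta$.
Then the rank of $e$ is at most the rank of $e'$.
\end{lemma}

\begin{proof}
Pick a state $r$ from each class of $e$.
By~\eqref{eq:recurrent} there is a state $r'$, recurrent for $e'$,
with $(r,r') \in \alpha e'$ and $(r',r) \in e'\beta$.
If $r_1'$ and $r_2'$ lie in the same class of $e'$,
then $(r_1,r_2)$ and $(r_2,r_1)$ lie in $\alpha e'\beta = e$, and so $r_1 = r_2$.
\end{proof}

\begin{definition}\label{def:balanced}
A table $Y$ is \emph{balanced} if its support is idempotent and there are maps
$\lambda,o : V \to \zz$ such that every $(p,d,q) \in Y$ satisfies
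\[
  \lambda(p) = \lambda(q) \qquad\text{and}\qquad d = \lambda(p) + o(q) - o(p)\,.
\]
We call $\lambda(p)$ the \emph{drift} of the triple,
and write $Y^\sharp$ for the set of triples of $Y$ with drift~$0$.
\end{definition}

The drift does not depend on the choice of $\lambda$ and $o$:
it is the weight of the loop at the state $r$ given by~\eqref{eq:recurrent}.
Whether a table is balanced can be decided by solving linear equations over $\zz$.
The support of $Y^\sharp$ is idempotent, and its classes are the classes of drift $0$.
So its rank is smaller than that of the support of $Y$ as soon as some drift is non-zero.
For $N \ge 1$ we have
\begin{equation}\label{eq:power}
  Y^N = \{\,(p,\; d + (N-1)\lambda(p),\; q) \mid (p,d,q) \in Y\,\}\,.
\end{equation}

\begin{example}\label{ex:tables}
The table $Y = \{(p,2,p),\,(p,3,q),\,(q,2,q),\,(r,0,r)\}$ is balanced,
and $Y^\sharp = \{(r,0,r)\}$.
In $Y^N$ every weight is $0$ or at least $2N$.

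The table $Z = \{(p,1,p),\,(p,0,q),\,(q,0,q)\}$ has an idempotent support but is not balanced.
Its power $Z^N$ contains $(p,d,q)$ for every $0 \le d < N$.
Pumping $Z$ fills a whole interval with weights.
\end{example}

Now fix a finite set $\Gen$ of tables, called \emph{generators}.

\begin{definition}
A table $S$ is \emph{approachable} if for every $H \in \nat$
there is a non-empty product $T$ of generators
such that every $(p,d,q) \in T$ with $|d| \le H$ belongs to $S$.

For $B \in \nat$, let $\Sat_B$ be the least set of tables that contains $\Gen$
and is closed under the following operations, whenever the result has height at most $B$:
forming products, and passing from a balanced table $Y$ to $Y^\sharp$.
\end{definition}

The set $\Sat_B$ is finite and can be computed from $\Gen$ and $B$.

\begin{lemma}\label{lem:approach}
Every table in $\Sat_B$ is approachable.
\end{lemma}

\begin{proof}
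Generators are approachable.
Let $S,S'$ be approachable and let $H \in \nat$.
Choose $T$ for $S$ and the bound $H + \hgt{S'}$.
Then choose $T'$ for $S'$ and the bound $H + \hgt{T}$.
Let $(p,d,q) \in T$ and $(q,d',r) \in T'$ with $|d+d'| \le H$.
Then $|d'| \le H + \hgt{T}$, so the second triple lies in $S'$.
It follows that $|d| \le H + \hgt{S'}$, so the first lies in $S$.
Thus $SS'$ is approachable.

Let $Y$ be balanced and approachable, and take $N > H + \hgt{Y} + 1$.
Then $Y^N$ is approachable by the first part.
By~\eqref{eq:power}, its triples with weight in $[-H,H]$ lie in $Y^\sharp$.
Thus $Y^\sharp$ is approachable.
\end{proof}

\section{Coherent Products Contain Bounded Tables}\label{sec:coherent}

We now show that a congruence condition excludes the behaviour of the table $Z$
in Example~\ref{ex:tables}, at least in enough places to pump all large weights away.

\begin{definition}
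A sequence of tables $S_1,\ldots,S_n$ is \emph{coherent modulo $M$}
if there are maps $h_0,\ldots,h_n : V \to \zz/M\zz$ such that
$h_t(q) = h_{t-1}(p) + d$ for all $(p,d,q) \in S_t$ and $1 \le t \le n$.
\end{definition}

A \emph{factor} of a sequence is a non-empty subsequence of consecutive members.
Coherence is inherited by factors.
It is also preserved when a factor is replaced by a subset of its product.

The next lemma locates a place to pump.
Its proof looks for as many mutually distant paths as possible.
Every other path then has to accompany one of them.

\begin{lemma}\label{lem:find}
From $v$ and $C \ge 1$ one can compute a number $\ell(C) > C$ with the following property.
Let $S_1,\ldots,S_n$ be tables of height at most $C$, coherent modulo some $M > \ell(C)$,
and suppose that $\hgt{S_1\cdots S_n} > \ell(C)$.
Then the product of some factor is balanced
and contains a triple of non-zero drift whose weight exceeds $C$ in absolute value.
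\end{lemma}

\begin{proof}
Put $\ell_{v+1} = C+1$ and $E_{v+1} = 0$. For $f = v,\ldots,1$ define
\[
  D_f = E_{f+1} + 2(\ell_{f+1}+C), \qquad
  E_f = 2D_f + 2C, \qquad
  \ell_f = \rho_f\,(\ell_{f+1}+C)\,.
\]
Here $\rho_f$ is chosen by Ramsey's theorem so that every colouring of the pairs from
$\{0,\ldots,\rho_f\}$ with $(v(2D_f+1)+1)^v\,2^{v^2}$ colours has a monochromatic triangle.
Let $\ell(C) = \max(\ell_1,E_1)$.

A \emph{path over} $[i,j]$ is a sequence of triples $(p_{t-1},d_t,p_t) \in S_t$ for $i < t \le j$.
Its weight is $\sum_t d_t$.
For such a path $\pi$ we write $\pi(t) = h_t(p_t)$, and call this its location at time $t$.
The distance between two elements of $\zz/M\zz$ is the least absolute value
of an integer representing their difference.
An \emph{$f$-window} is an interval together with $f$ paths over it such that
\begin{enumerate}
  \item at all times, the locations of any two of the paths have distance greater than $E_f$, and
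  \item one of the paths has a subpath whose weight has absolute value at least $\ell_f$.
\end{enumerate}
By assumption there is a $1$-window.
There is no $(v+1)$-window, since its paths would visit $v+1$ different states at the same time.
Fix an $f$-window with $f \le v$ maximal, and call its paths $\pi_1,\ldots,\pi_f$.

After renumbering the paths, shrinking the interval, and changing all signs if necessary,
we may assume that $\pi_1$ has weight at least $\ell_f$.
Let $t_0$ be the start of the interval.
Let $t_{i+1}$ be the first time at which $\pi_1$ has gained weight at least $\ell_{f+1}$ since $t_i$.
Each gain is less than $\ell_{f+1}+C$, so the times $t_0 < \cdots < t_{\rho_f}$ all exist.

Let $\sigma$ be any path over an interval $[t_i,t_j]$ with $i<j$.
We claim that at every time, $\sigma$ is within distance $D_f$ of some $\pi_s$.
Assume that this fails at time $t$.
Starting from $[t,t]$, enlarge an interval inside $[t_i,t_j]$ one step at a time,
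until one of $\sigma,\pi_1,\ldots,\pi_f$ has a subpath in it
whose weight has absolute value at least $\ell_{f+1}$.
Because of $\pi_1$, this eventually happens.
At that moment, all subpaths of these $f+1$ paths in the interval
have weights of absolute value less than $\ell_{f+1}+C$.
So throughout the interval, the distance from $\sigma$ to each $\pi_s$
exceeds $D_f - 2(\ell_{f+1}+C) = E_{f+1}$.
As $E_f \ge E_{f+1}$, we have found an $(f+1)$-window, a contradiction.

Say that a state $p$ has \emph{position} $(s,o)$ at time $t$
if $h_t(p) = \pi_s(t) + o$ and $o \in [-D_f,D_f]$.
A state has at most one position, because $M > E_f > 2D_f$.
Consider a step of $\sigma$ from time $t$ to $t+1$.
Let it have weight $d$ and lead from position $(s,o)$ to position $(s',o')$,
and let $d_s$ be the weight of the simultaneous step of $\pi_s$.
The integer $o + d - d_s - o'$ represents $\pi_{s'}(t+1) - \pi_s(t+1)$,
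and its absolute value is at most $E_f$.
By~(i) we get $s' = s$, and since $E_f < M$ the integer is $0$.
Summing over all steps, we see that $\sigma$ leads from a position $(s,o)$
to a position $(s,o')$ with the same $s$, and that
\begin{equation}\label{eq:follow}
  \text{weight of } \sigma \;=\; (\text{weight of } \pi_s \text{ over } [t_i,t_j]) + o' - o\,.
\end{equation}

Colour each pair $i<j$ by the positions of all states at time $t_i$,
together with the support of $S_{t_i+1}\cdots S_{t_j}$.
Take a monochromatic triangle $i<j<k$, and let $Y = S_{t_i+1}\cdots S_{t_j}$.
The support of $Y$ is idempotent, and the positions at times $t_i$ and $t_j$ agree.
If $p$ has position $(s,o)$ at these times, put $o(p) = o$
and let $\lambda(p)$ be the weight of $\pi_s$ over $[t_i,t_j]$.
States without a position occur in no triple of $Y$.
By~\eqref{eq:follow}, the table $Y$ is balanced.
The path $\pi_1$ contributes a triple whose weight equals its drift
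and is at least $\ell_{f+1} > C$.
\end{proof}

Replacing $Y$ by $Y^\sharp$ may increase the heights of the tables in the sequence.
The rank ensures that such increases accumulate at most $v$ times.

\begin{theorem}\label{thm:bounded}
From $\Gen$ one can compute a number $B$ with the following property.
If a non-empty sequence of generators $S_1,\ldots,S_n$ is coherent modulo some $M > B$,
then there is a table $S \in \Sat_B$ with $S \subseteq S_1\cdots S_n$.
\end{theorem}

\begin{proof}
Let $C_0 \ge 1$ bound the heights of the generators.
Put $C_{r+1} = \ell(C_r) + C_r$ and $B = C_v$.
For $r = 0,\ldots,v$ we construct a sequence $\mathbf{S}_r$ of tables from $\Sat_B$ such that
\begin{enumerate}
  \item $\mathbf{S}_r$ is coherent modulo $M$, and its product is contained in $S_1\cdots S_n$;
  \item every member of $\mathbf{S}_r$ has height at most $C_r$;
  \item if $r \ge 1$, every factor of $\mathbf{S}_r$ whose product has height greater than $C_r$
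    has a member whose support is idempotent of rank at most $v-r$.
\end{enumerate}
Let $\mathbf{S}_0$ be the given sequence.

To construct $\mathbf{S}_{r+1}$, start from $\mathbf{S}_r$ and call its members \emph{old}.
Repeat the following step as long as possible.
Choose a shortest factor that consists of old tables
and whose product has height greater than $\ell(C_r)$.
By minimality, the products of all its factors have height at most $\ell(C_r)+C_r = C_{r+1}$.
In particular they belong to $\Sat_B$.
By Lemma~\ref{lem:find}, one of these products is a balanced table $Y$
with $\hgt{Y} > C_r$ and with a non-zero drift.
Replace the corresponding factor by the single \emph{new} table $Y^\sharp \in \Sat_B$.

The support of $Y$ has rank at most $v-r$.
For $r = 0$ this is trivial.
For $r \ge 1$ it follows from~(iii) and Lemma~\ref{lem:rank},
because the replaced factor was already a factor of $\mathbf{S}_r$.
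Hence the support of $Y^\sharp$ has rank at most $v-r-1$.

Each step reduces the number of old tables, so the process ends with a sequence $\mathbf{S}_{r+1}$.
It satisfies (i) and (ii).
Every factor whose product has height greater than $C_{r+1}$ contains a new table, which gives~(iii).

For $r = v$, the member provided by~(iii) would be empty,
and so would the product of the factor.
Therefore the products of all factors of $\mathbf{S}_v$ have height at most $B$.
The product of $\mathbf{S}_v$ is then the required member of $\Sat_B$.
\end{proof}

\section{Test Systems}\label{sec:systems}

For $K \subseteq \nat$ let $L_K = a^* \setminus a^K$.
We call $K$ \emph{thin} if it contains no infinite arithmetic progression.
Note that $L_K$ is then non-empty.
In this section we bring our two decision problems into a common form,
and apply Theorem~\ref{thm:bounded} to it.

\begin{definition}\label{def:system}
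A \emph{test system} consists of
\begin{itemize}
  \item an alphabet $\Sigma$ with a set $\Delta \subseteq \Sigma$ of \emph{closing letters};
    the words in $(\Sigma\setminus\Delta)^*\Delta$ are called \emph{blocks};
  \item a regular language $R$ whose words are non-empty concatenations of blocks;
  \item a transducer $\tau$ from $a^*$ to $\Sigma^*$;
  \item morphisms $c_1,\ldots,c_k : \Sigma^* \to (\nat,+)$, where $k \ge 0$.
\end{itemize}
For $x \in R$ with blocks $w_1,\ldots,w_n$ we define
\[
  \Pos(x) = \{m \mid x \in \tau(a^m)\}\,, \qquad
  \Neg(x) = \{c_j(w_i) \mid 1 \le i \le n,\ 1 \le j \le k\}\,.
\]
A word $x \in R$ is \emph{consistent} if $\Pos(x) \cap \Neg(x) = \varnothing$.
It is a \emph{$K$-solution} if $\Pos(x) \subseteq K$ and $\Neg(x) \cap K = \varnothing$.
\end{definition}

Every $K$-solution is consistent.
The condition $\Pos(x) \subseteq K$ says precisely that $x \notin \tau(L_K)$.

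\begin{example}
Let $R = b^*c^+\#$, with closing letter $\#$ and $k=0$.
There is a transducer with $\Pos(b^ic^j\#) = \{i,\,i+j,\,i+2j\}$.
The resulting system has a $K$-solution if and only if
$K$ contains an arithmetic progression of length three.
\end{example}

Let $\tau$ be a transducer from $a^*$ to $\Gamma^*$, and let $b$ be a new letter.
The \emph{trace} of an accepting path lists the letters read and written along it, in order,
with $b$ in place of each input letter.
The traces form a regular language.
We have $z \in \tau(a^m)$ if and only if
some trace has $m$ occurrences of $b$ and becomes $z$ when they are erased.

\begin{lemma}\label{lem:reduce}
From a description of either
\begin{enumerate}
  \item a language $X \in \Cl_1(L_K)$, or
  \item a language $X = X_1 \setminus X_2$ with $X_1,X_2 \in \AFL(L_K)$,
\end{enumerate}
one can compute, without knowing $K$, finitely many test systems such that for every thin $K$,
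the language $X$ is non-empty if and only if one of the systems has a $K$-solution.
\end{lemma}

\begin{proof}
(i) A transduct $\rho(X')$ is non-empty if and only if $X'$ meets the domain of $\rho$, which is regular.
Write $X'$ in disjunctive normal form, and merge the negated transducts in each disjunct by union.
It remains to treat languages
\[
  \big(R' \cap \tau_1(L_K) \cap \cdots \cap \tau_k(L_K)\big) \setminus \tau_0(L_K)
\]
with $R' \subseteq \Gamma^*$ regular.
Write the traces of $\tau_j$ with a new letter $b_j$.
Let $R$ consist of the words $u\#$, with $u$ over $\Gamma \cup \{b_1,\ldots,b_k\}$,
such that the projection of $u$ to $\Gamma$ lies in $R'$,
and for each $j$ the projection to $\Gamma \cup \{b_j\}$ is a trace of $\tau_j$.
Let $\#$ be the closing letter, and let $c_j$ count the letter $b_j$.
Let $\tau$ be $\tau_0$ followed by the inverse of the projection to $\Gamma$.
The projections of the $K$-solutions are exactly the words of the displayed language.

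(ii) By Kleene's construction, each of $X_1,X_2 \subseteq \Gamma^*$ is described by a finite automaton
whose edges $e$ carry transducers $\tau_e$.
It accepts the words in $\tau_{e_1}(L_K)\cdots\tau_{e_n}(L_K)$, for accepting paths $e_1\cdots e_n$.
An $\varepsilon$-edge is represented by the transducer that erases its input; here we use $L_K \ne \varnothing$.
So we may assume that there is one initial state and that it is not final.

For $X_1$, let $R_1$ be the regular language of words $u_1\#\cdots u_n\#$
in which $u_i$ is a trace of $\tau_{e_i}$, for some accepting path $e_1\cdots e_n$.
Then $z \in X_1$ if and only if $z$ is the projection of such a word
in which the number of letters $b$ in each $u_i$ lies outside $K$.

For $X_2$, an \emph{annotation} of a word $z = z_1\cdots z_m$ is a word $P_0z_1P_1\cdots z_mP_m$,
where the $P_i$ are sets of states, $P_0$ contains the initial state, and $P_m$ contains no final state.
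It is \emph{faulty} if there are $i \le j$ and an edge $e$,
from a state in $P_i$ to a state outside $P_j$, with $z_{i+1}\cdots z_j \in \tau_e(L_K)$.
If $z \notin X_2$, the sets of reachable states form an annotation that is not faulty.
Conversely, in an annotation that is not faulty, $P_i$ contains all states reachable by $z_1\cdots z_i$,
and hence $z \notin X_2$.
The faulty annotations form a transduct $\tau_0(L_K)$:
the transducer guesses the annotation and $i,j,e$, and simulates $\tau_e$ between $P_i$ and $P_j$.

Let $R$ consist of the words that end in $\#$,
that lie in $R_1$ after erasing the sets of states,
and that become annotations after erasing $b$ and $\#$.
Let $\#$ be the closing letter, let $c_1$ count the letter $b$,
and let $\tau$ be $\tau_0$ followed by arbitrary insertions of $b$ and $\#$.
The projections of the $K$-solutions to $\Gamma$ are exactly the words of $X_1 \setminus X_2$.
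\end{proof}

A test system is \emph{real-time} if it comes with a finite automaton $A$ over $\Sigma$,
without $\varepsilon$-edges and with a weight in $\nat$ on each edge,
such that for $x \in R$ the set $\Pos(x)$ consists of the total weights of the accepting runs on $x$.

\begin{lemma}\label{lem:realtime}
From a test system one can compute a real-time test system
that has the same $K$-solutions for every thin $K$.
\end{lemma}

\begin{proof}
Take an automaton without $\varepsilon$-edges for the traces of $\tau$.
Regard its $b$-edges as silent edges of weight $1$, and give the other edges weight $0$.
If an accepting run on $x$ visits a state on a silent cycle,
then $\Pos(x)$ contains an infinite arithmetic progression, and $x$ is not a $K$-solution.
Such words form a regular language, which we remove from $R$.
Then we delete all states on silent cycles.
Only finitely many silent paths remain.
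Since the words of $R$ are non-empty, these paths can be absorbed into the neighbouring edges.
\end{proof}

We do not attempt to decide whether a consistent word exists.
The following weaker statement is enough for us.
Its two alternatives may both be true.

\begin{theorem}\label{thm:alternative}
There is an algorithm that, given a real-time test system, returns one of the following:
\begin{enumerate}[label=(\alph*)]
  \item a consistent word, or
  \item a number $B$ such that for no $M > B$ is there a consistent word $x$ with $\Pos(x) \subseteq M\nat$.
\end{enumerate}
\end{theorem}

\begin{proof}
First decorate each letter of each $x \in R$ with the set of edges
that the accepting runs of $A$ on $x$ use at that letter.
The correctly decorated words form a regular language that can be computed,
by a forward and a backward subset construction.
On a decorated letter, we allow $A$ to use only the listed edges.
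The morphisms $c_j$ and the set of closing letters ignore the decoration.
This changes neither $\Pos$ nor $\Neg$.
So we may assume, for every $x \in R$ and every~$t$:
\begin{equation}\label{eq:trim}
  \parbox{.8\textwidth}{every edge labelled by the $t$-th letter of $x$
  is the $t$-th edge of some accepting run on $x$.}
\end{equation}

Let $Q$ be the set of states of $A$, and put $c_0 = 0$.
Let $A_R$ and $A_{\mathrm{bl}}$ be complete deterministic automata for $R$ and for the set of blocks.
Let $V$ be the disjoint union of their state sets and $Q \times \{0,\ldots,k\}$.
For a letter $\sigma$, the table $T_\sigma$ consists of
\begin{itemize}
  \item $(p,0,q)$, for each $\sigma$-edge from $p$ to $q$ in $A_R$ or $A_{\mathrm{bl}}$, and
  \item $((p,j),\,d - c_j(\sigma),\,(q,j))$, for each $\sigma$-edge of weight $d$ from $p$ to $q$ in $A$
    and each $0 \le j \le k$.
\end{itemize}
For a non-empty word $w$, let $T_w$ be the product of the tables of its letters.
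Take $\Gen = \{T_\sigma \mid \sigma \in \Sigma\}$, and compute $B$ from Theorem~\ref{thm:bounded}.

A \emph{clash} in a sequence of tables $S_1,\ldots,S_n$ is a choice of triples
\[
  ((q_{i-1},j_i),\,d_i,\,(q_i,j_i)) \in S_i \qquad (1 \le i \le n)
\]
such that $q_0$ is initial, $q_n$ is final, exactly one $j_i$ is non-zero, and $d_1+\cdots+d_n = 0$.
Call a non-empty sequence \emph{clean} if
\begin{enumerate}
  \item no $S_i$ has a triple from the initial state of $A_{\mathrm{bl}}$ to a non-final state,
  \item $S_1\cdots S_n$ has no triple from the initial state of $A_R$ to a non-final state, and
  \item there is no clash.
\end{enumerate}
Then $T_{w_1},\ldots,T_{w_n}$ is clean if and only if
the $w_i$ are blocks and $w_1\cdots w_n$ is a consistent word.
A clean sequence stays clean when its members are replaced by subsets.

In the tables of $\Sat_B$, the triples within $Q \times \{0\}$ have non-negative weights.
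So in a clash among such tables, all $d_i$ but one are non-negative, and that one is at least $-B$.
All partial sums therefore lie in $[-B,B]$, and a finite automaton can guess the clash.
Hence the clean sequences over the finite alphabet $\Sat_B$ form a regular language.
We compute it and test it for emptiness.

Suppose that there is a clean sequence $S_1,\ldots,S_n$ over $\Sat_B$.
By Lemma~\ref{lem:approach}, choose words $w_1,\ldots,w_n$ in turn such that
$S_i$ contains every triple of $T_{w_i}$ whose weight has absolute value at most
\[
  H_i = nB + \sum_{l<i} \hgt{T_{w_l}}\,.
\]
The sequence $T_{w_1},\ldots,T_{w_n}$ satisfies (i) and (ii),
because the triples for the deterministic automata have weight $0$.
Assume that it has a clash.
Since $S_1,\ldots,S_n$ has none, there is a last $i$ for which the chosen triple is not in $S_i$.
Then $|d_i| > H_i \ge \sum_{l \ne i}|d_l|$, which contradicts $d_1+\cdots+d_n = 0$.
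So a consistent word exists.
We find one by exhaustive search and return it.

Suppose now that there is no clean sequence over $\Sat_B$. We return $B$.
To justify this, assume that $x$ is consistent and $\Pos(x) \subseteq M\nat$ with $M > B$.
If some accepting run on $x$ is in state $q$ at time $t$,
let $g_t(q) \in \zz/M\zz$ be the weight of its first $t$ edges.
This does not depend on the run:
two such beginnings can be completed by the same ending,
and both total weights are multiples of $M$.
For all other $q$, put $g_t(q) = 0$.
Let $x_t$ be the prefix of $x$ of length $t$, and define
\[
  h_t(q,j) = g_t(q) - c_j(x_t)\,,
\]
with $h_t = 0$ on the states of $A_R$ and $A_{\mathrm{bl}}$.
By~\eqref{eq:trim}, these maps show that the tables of the letters of $x$ are coherent modulo $M$.
Apply Theorem~\ref{thm:bounded} to each of the blocks $w_1,\ldots,w_n$ of $x$.
We obtain tables $S_i \in \Sat_B$ with $S_i \subseteq T_{w_i}$.
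They form a clean sequence, a contradiction.
\end{proof}

\section{A Non-regular Full AFL with Decidable Equivalence}\label{sec:main}

We now construct a set $K$ for which the solvability of every test system is decided along the way.

\begin{theorem}\label{thm:main}
There is an infinite decidable set $K \subseteq \nat$, whose gaps tend to infinity,
such that the language $L = a^* \setminus a^K$ is not regular and
\begin{enumerate}
  \item emptiness is decidable in $\Cl_1(L) = \Tr\Bo\Tr(L)$, and
  \item inclusion is decidable in $\AFL(L)$.
\end{enumerate}
\end{theorem}

We first derive the answers to the questions of the introduction.

\begin{corollary}\label{cor:rounds}
The least $r$ such that $\RE \subseteq \Cl_r(L)$ for every non-regular $L$ is $r = 2$.
\end{corollary}

\begin{proof}
For the language of Theorem~\ref{thm:main}, every $X \in \Cl_1(L)$ is decidable,
since $z \in X$ if and only if $X \cap \{z\}$ is non-empty.
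The upper bound is Proposition~\ref{prop:two}.
\end{proof}

\begin{corollary}
There is an effectively closed full AFL, in particular a full trio,
that contains a non-regular language and has a decidable equivalence problem. \qed
\end{corollary}

\begin{corollary}
There is an infinite set $K$, whose gaps tend to infinity,
such that $\AFL_\cap(a^K)$ contains only decidable languages.
In particular, it does not contain $\{a^nb^n \mid n \in \nat\}$.
\end{corollary}

\begin{proof}
Combine~\eqref{eq:sandwich} with the proof of Corollary~\ref{cor:rounds} and Theorem~\ref{thm:hh}.
\end{proof}

At each stage of the construction, an initial segment of $K$ has been fixed,
together with a number that must divide all later elements.

\begin{definition}
A \emph{condition} is a triple $(F,t,m)$ with $t,m \ge 1$ and $F \subseteq [0,t)$.
A set $K$ \emph{satisfies} it if $K \cap [0,t) = F$
and all other elements of $K$ are multiples of $m$.
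A condition $(F',t',m')$ \emph{extends} $(F,t,m)$
if $t' \ge t$, the number $m'$ is a multiple of $m$, and $F'$ satisfies $(F,t,m)$.
\end{definition}

A set that satisfies the extension also satisfies the original condition.

\begin{lemma}\label{lem:extend}
From a condition and a test system one can compute an extension of the condition
and an answer `yes' or `no', such that for every thin $K$ satisfying the extension,
the system has a $K$-solution if and only if the answer is `yes'.
\end{lemma}

\begin{proof}
Let the condition be $(F,t,m)$.
By Lemma~\ref{lem:realtime} we may assume that the system is real-time.
Define
\begin{align*}
  R' &= \{\, x \in R \mid \Pos(x) \subseteq F \cup (m\nat \cap [t,\infty))
        \text{ and } \Neg(x) \cap F = \varnothing \,\}\,,\\
  \Pos'(x) &= \Pos(x) \cap [t,\infty)\,.
\end{align*}
A finite automaton can count up to $t$ and modulo $m$.
Hence $R'$ is regular, and $\Pos'$ is again given by an automaton with weights.
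Together with $c_1,\ldots,c_k$ they form a real-time test system,
to which we apply Theorem~\ref{thm:alternative}.

In case~(a) we obtain $x \in R'$ with $\Pos'(x) \cap \Neg(x) = \varnothing$.
Let $F' = F \cup \Pos'(x)$, and choose $t' \ge t$ above all elements of the finite set $\Pos(x) \cup \Neg(x)$.
Then $(F',t',m)$ extends $(F,t,m)$.
We have $\Pos(x) \subseteq F'$ and $\Neg(x) \subseteq [0,t') \setminus F'$.
So $x$ is a $K$-solution for every $K$ satisfying the extension, and we answer `yes'.

In case~(b) we obtain a number $B$.
Choose a multiple $M > B$ of $m$, and take the extension $(F,t,M)$.
Suppose that $K$ satisfies it and that $x$ is a $K$-solution.
Then $x \in R'$, and $\Pos'(x)$ is contained in $M\nat$ and disjoint from $\Neg(x)$.
This contradicts~(b), so we answer `no'.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an effective enumeration of all test systems, and start with the condition $(\varnothing,1,1)$.
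At stage $s = 1,2,\ldots$, apply Lemma~\ref{lem:extend} to the current condition and the $s$-th system.
Let $(F,t,m)$ be the resulting extension.
End the stage with the further extension
\[
  (F \cup \{tm\},\; tm+1,\; sm)\,.
\]
Let $K$ be the union of the finite sets occurring in these conditions.
Then $K$ satisfies all of them.
It is infinite, because each stage adds an element.
It is decidable, because the construction is effective and the thresholds tend to infinity.

Every element added after stage $s$ is a multiple of $s$.
So the gaps of $K$ tend to infinity, and $K$ is thin.
An infinite thin set is not ultimately periodic, and hence $L = L_K$ is not regular.

To decide whether a test system has a $K$-solution,
run the construction up to the stage that treats this system.
The answer obtained there is correct by Lemma~\ref{lem:extend}.
Statements (i) and (ii) now follow from Lemma~\ref{lem:reduce}.
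\end{proof}

\section{Future Work}\label{sec:future}

One round of Boolean operations can stay within the decidable languages,
whereas two rounds applied to a non-regular language never do.
Our example is computable, but it is built for the purpose,
and Example~\ref{ex:natural} rules out the most familiar candidates for $K$.
We leave the following questions open.
\begin{itemize}
  \item[\textbf{Q4}] Does Proposition~\ref{prop:unary} hold over every alphabet?
    In particular, does $\Tr\Bo\Tr\Bo(L)$ contain $\RE$ for every non-regular $L$?
  \item[\textbf{Q5}] Is there a non-regular \emph{context-free} language $L$
    for which equivalence in $\Tr(L)$ is decidable?
  \item[\textbf{Q6}] Can a non-regular full AFL with decidable equivalence
    also be effectively closed under intersection, or under substitution?
  \item[\textbf{Q7}] Can $K$ be chosen so that equivalence in $\Tr(L_K)$ has elementary complexity?
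\end{itemize}

\end{document}
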